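\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\OOO}{\mathscr O}\newcommand{\EEE}{\mathscr E}
\newcommand{\FFF}{\mathscr F}\newcommand{\GGG}{\mathscr G}
\newcommand{\VVV}{\mathscr V}
\newcommand{\qQ}{\operatorname{q\QQ}}
\newcommand{\Cl}{\operatorname{Cl}}\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Proj}{\operatorname{Proj}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}
\numberwithin{equation}{section}

\title{$\QQ$-Fano fourfolds of large Fano index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
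We bound the degree of a $\QQ$-factorial canonical Fano fourfold of Picard number one in terms of its Fano index $q\ge 13$, and determine the cases of equality. This identifies the unique fourfold of maximal degree for $46$ values of $q$, and the unique terminal one for six values. No Gorenstein assumption is made.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{canonical $\QQ$-Fano variety} is a complex projective $\QQ$-factorial variety $X$ of Picard number one with canonical singularities and ample $-K_X$. If the singularities are terminal, $X$ is called a \emph{$\QQ$-Fano variety}. The \emph{Fano index} $\qQ(X)$ is the largest integer $q$ such that $-K_X\equiv qA$ for a Weil divisor $A$.

Prokhorov \cite{P1,P2} classified the $\QQ$-Fano threefolds of index $q\ge3$ whose genus is large for the given $q$. They turn out to be weighted projective spaces and weighted hypersurfaces. His arguments start from the finite list of Hilbert series permitted by orbifold Riemann--Roch. No such list is available in dimension four.

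For canonical Fano fourfolds, Birkar \cite{B} gave an explicit but very large bound on the degree. In the toric case the sharp bound is $3528$ \cite{BKN}, and the terminal weighted projective space of largest degree is $\PP(1^2,6,14,21)$ \cite{K}. The closest earlier result to ours treats Gorenstein fourfolds.

\begin{theorem}[Bie--Yu \cite{BY}]
Let $X$ be a canonical $\QQ$-Fano fourfold such that $K_X$ is Cartier. Then $K_X^4\le3528$, with equality only for $\PP(1^2,12,28,42)$. If $X$ is terminal, then $K_X^4\le648$, with equality only for $\PP(1^4,2)$.
\end{theorem}

Here we drop the Gorenstein condition and, as in \cite{P2}, work index by index. The main result is as follows.

\begin{theorem}\label{main}
Let $X$ be a canonical $\QQ$-Fano fourfold with $q:=\qQ(X)\ge13$. Put
\[
a=\lfloor q/2\rfloor,\qquad c=\lceil q/6\rceil-2,\qquad b=q-2-a-c .
\]
Then $K_X^4\le q^4/(abc)$. Equality holds exactly in the following cases:
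\begin{enumerate}
\item $q=6j$, $3\le j\le14$, and $X\simeq\PP(1^2,j-2,2j,3j)$;
\item $q=6j+1$, $2\le j\le8$, and $X\simeq\PP(1^2,j-1,2j,3j)$;
\item $q=6j+2$, $2\le j\le9$, and $X\simeq\PP(1^2,j-1,2j,3j+1)$;
\item $q=6j+3$, $2\le j\le10$, and $X\simeq\PP(1^2,j-1,2j+1,3j+1)$;
\item $q=6j+4$, $2\le j\le11$, and $X\simeq\PP(1^2,j-1,2j+1,3j+2)$.
\end{enumerate}
\end{theorem}

Thus for $46$ indices the fourfold of maximal degree is unique and toric (compare \cite[Corollary 1.3]{P2}). Forty of these fourfolds are not Gorenstein. In the terminal category we obtain the following.

\begin{corollary}\label{terminal}
Let $X$ be a $\QQ$-Fano fourfold and let $q:=\qQ(X)$.
\begin{enumerate}
\item If $q=6j+1\in\{13,19,25,31,37,43\}$, then $K_X^4\le q^4/(6j^2(j-1))$. Equality holds if and only if $X\simeq\PP(1^2,j-1,2j,3j)$, and this variety is terminal.
\item If $q\le43$ and $q\ne41$, then $K_X^4\le43^4/1764$, with equality only for $\PP(1^2,6,14,21)$. If $q=41$, then $K_X^4\le41^4/1400$.
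\end{enumerate}
\end{corollary}

We also have a result that does not depend on the index. Let $s_0,s_1\in H^0(X,M)$ span a pencil without fixed components. We say that its base locus is \emph{quasi-smooth} if the subscheme $\{s_0=s_1=0\}$ of $\Spec\bigoplus_jH^0(X,jM)$ is smooth outside the vertex.

\begin{theorem}\label{pencil}
Let $X$ be a canonical $\QQ$-Fano fourfold with $K_X^4>2110$.
\begin{enumerate}
\item There is a pencil in some linear system $|M|$, without fixed components, such that $-K_X\equiv pM$ with $24<p\le\qQ(X)$ and $K_X^4\le36p^2/(p-12)$.
\item If $\qQ(X)\le84$, then $K_X^4\le3528$, with equality only for $\PP(1^2,12,28,42)$.
\item If the base locus of the pencil is quasi-smooth, then $p\le84$. Hence $K_X^4\le3528$ whatever the index is.
\end{enumerate}
\end{theorem}

We do not prove the bound $3528$ unconditionally. A counterexample would have index at least $85$ and a pencil with $p>84$ whose base locus is not quasi-smooth. For the indices missing from the list in Theorem \ref{main}, we do not determine the maximal degree.

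The proofs use neither a classification of four-dimensional singularities nor a computer. We estimate the degree by comparing jets of sections with Harder--Narasimhan slopes. This method goes back to Ran and Clemens \cite{RC}, and we follow the form given to it in \cite{LZ} and \cite[\S3]{BY}. On $X$ itself the estimate loses a constant factor. We apply it on the affine cone over $X$, where it is exact for weighted projective spaces and characterizes them. The second ingredient is that a rank two subsheaf of $T_X$ carries at most $5/6$ of the anticanonical class. The rank one bound $1/2$ is due to Liu and Liu \cite{LL}, and low rank bounds in the Gorenstein case appear in \cite{BY}. Theorem \ref{pencil}(3) is proved by reduction to quasi-homogeneous compound Du Val singularities.

\section{Preliminaries}

\begin{case}{\bf Notation.}
Throughout, $X$ is a canonical $\QQ$-Fano fourfold, $A$ is an ample Weil divisor generating $\Cl(X)$ modulo torsion, and $-K_X\equiv qA$. The \emph{degree} of a torsion free sheaf is the integer $d$ such that its first Chern class is $\equiv dA$. Its \emph{slopes} are the slopes of its Harder--Narasimhan (HN) quotients, each repeated according to the rank. If the $i$-th slope is larger than the next one, then the sum of the first $i$ slopes is an integer. We write
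\[
\mu_1\ge\mu_2\ge\mu_3\ge\mu_4,\qquad \textstyle\sum\mu_i=q,
\]
for the slopes of $T_X$.

We fix a very general complete intersection curve $C\subset X_{\rm reg}$ of large degree. By the restriction theorem \cite[Ch.~7]{HL}, the HN filtrations considered below restrict to HN filtrations on $C$. Degrees of bundles on $C$ are divided by $A\cdot C$, so restriction preserves slopes.
\end{case}

\begin{case}{\bf The cone.}
Put $R_j:=H^0(X,jA)$, $R:=\bigoplus R_j$, and $Y:=\Spec R$. The part $Y^\circ$ of $Y$ lying over $X_{\rm reg}$ is a $\CC^*$-torsor. Its tangent bundle descends to the Atiyah extension of $\OOO(A)$,
\begin{equation}\label{atiyah}
0\longrightarrow\OOO\longrightarrow\EEE\longrightarrow T_X\longrightarrow0
\qquad\text{on }X_{\rm reg}.
\end{equation}
We extend $\EEE$ to a reflexive sheaf on $X$ and denote its slopes by $\nu_1\ge\dots\ge\nu_5$. Their sum is $q$.
\end{case}

\begin{case}{\bf Majorization.}
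Let $x,y$ be non-increasing sequences of positive numbers with the same length and sum. We write $x\prec y$ if each initial partial sum of $x$ is at most that of $y$. By strict concavity of the logarithm, $x\prec y$ implies $\prod x_i\ge\prod y_i$, with equality only if $x=y$.
\end{case}

We use two results of Campana and P\u aun.

\begin{theorem}[{\cite[Theorems 1.1 and 3.4]{CP}}]\label{CP}
Let $W$ be a smooth projective variety.
\begin{enumerate}
\item A foliation on $W$ whose minimal slope with respect to some movable curve class is positive has algebraic leaves.
\item Let $f\colon W\to Z$ be a fibration onto a smooth projective variety, and let $\Delta$ be a $\QQ$-divisor with coefficients in $[0,1]$. Assume that $f$ is smooth over the complement of an snc divisor whose preimage, together with $\Delta$, has snc support. If $K_W+\Delta$ is pseudo-effective on a general fiber, then $K_{W/Z}-D(f)+\Delta$ is pseudo-effective, where $D(f)$ is the ramification divisor.
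\end{enumerate}
\end{theorem}

In (2), $K_{W/Z}-D(f)$ is the canonical class of the foliation defined by $f$, up to divisors whose image in $Z$ has codimension at least two.

\section{Slopes of the tangent sheaf}

\begin{proposition}\label{slopes}
We have $\mu_4>0$, $\mu_1\le q/2$, and $\mu_1+\mu_2\le5q/6$. If $X$ is terminal, all three inequalities are strict.
\end{proposition}

The main point is a statement about surfaces.

\begin{lemma}\label{surface}
Let $V$ be a smooth projective variety of dimension $1$ or $2$, and let $D$ be a reduced snc divisor. Let $L$ and $E$ be effective $\QQ$-divisors supported on $D$ such that $L$ is nef and big and $K_V+L\equiv E$. Then $K_V+D+sL$ is pseudo-effective, where $s=1/2$ if $\dim V=1$ and $s=5/6$ if $\dim V=2$.
\end{lemma}

\begin{proof}
On a curve $D\ne0$, so $2(K_V+D)+L\equiv E+(K_V+2D)$ has non-negative degree.

Let $V$ be a surface and suppose that the assertion fails. Run a $(K_V+D+sL)$-MMP. Nefness is preserved by push-forward on surfaces, so each step is $(K+D)$-negative. We obtain a morphism $\varphi\colon V\to G$, a dlt pair $(G,B)$ with $B=\varphi_*D$, and a $(K_G+B+sL_G)$-negative contraction of fiber type. Since $\varphi^*L_G\ge L$ and
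\[
K_V-E=\varphi^*(K_G-E_G)+(\varphi^*L_G-L),
\]
every divisor over $G$ has log discrepancy at least $1$ for the sub-pair $(G,-E_G)$.

Suppose that $G$ is fibered over a curve, with general fiber $F$. Then $B\cdot F\ge1$ because $L_G$ is big, and $L_G\cdot F\ge2$. So $(K_G+B+sL_G)\cdot F>0$, a contradiction.

Thus $\rho(G)=1$. Put $P:=-(K_G+B)$ and $Q:=B+E_G$. Then $L_G\equiv P+Q$, and our assumption says that $P-5Q$ is ample. By adjunction every component $\Gamma$ of $B$ is a smooth rational curve. Another component of $B$ would meet $\Gamma$ at a smooth point of $G$, giving $P\cdot\Gamma\le1\le Q\cdot\Gamma$. Hence $B=\Gamma$ and $Q=\alpha\Gamma$ with $\alpha\ge1$.

The pair $(G,\Gamma)$ is plt. Its singular points on $\Gamma$ have type $\frac1{m_i}(1,c_i)$, with $\Gamma$ given by the vanishing of the second coordinate. Put $d:=\Gamma^2>0$. Then
\[
P\cdot\Gamma=2-\sum\Bigl(1-\frac1{m_i}\Bigr)>5\alpha d,
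\qquad d\equiv\sum\frac{c_i}{m_i}\pmod\ZZ .
\]
The monomial valuation with weights $(j/m_i,\{jc_i/m_i\})$ at the $i$-th point gives
\begin{equation}\label{local}
\frac j{m_i}+\alpha\Bigl\{\frac{jc_i}{m_i}\Bigr\}\ge1\qquad\text{for all integers }j\ge1 .
\end{equation}

There are at most three singular points. If there are three, their orders are $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. With $\ell$ the least common multiple of the orders, we then have $P\cdot\Gamma\le2/\ell\le2d$, a contradiction.

So we may assume that there are two points, of orders $m_1\le m_2$, allowing $m_i=1$. Put $e:=\alpha m_1m_2d$. Then $m_1+m_2>5e$. If $m_1=m_2$, then $d\ge1/m_1$ and $e\ge m_1$, which is impossible. Hence $m_1<m_2$. Note that
\[
\{m_1c_2/m_2\}=\{m_1d\}\le m_1d,\qquad \{m_2c_1/m_1\}=\{m_2d\}\le m_2d .
\]
Apply \eqref{local} with $j=m_1$ at the second point and with $j=m_2-m_1$ at the first. This gives $m_2\le m_1+e$ and $2m_1\le m_2+e$. Therefore $m_1\le2e$ and $m_2\le3e$, a contradiction.
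\end{proof}

\begin{proof}[Proof of Proposition \ref{slopes}]
Let $0\ne\FFF\subsetneq T_X$ be a term of the HN filtration with $\mu_{\min}(\FFF)>0$. Since $2\mu_{\min}(\FFF)>\mu_{\max}(T_X/\FFF)$, it is a foliation. By Theorem \ref{CP}(1) its leaves are algebraic. By flattening and resolution, choose a log resolution $g\colon W\to X$ and a fibration $f\colon W\to Z$ defining $\FFF$ as in Theorem \ref{CP}(2), such that every divisor mapped to codimension at least two in $Z$ is $g$-exceptional.

Let $V$ be a general fiber, let $D$ be the restriction to $V$ of the reduced $g$-exceptional divisor, and put $N:=g^*A|_V$. Apply Theorem \ref{CP}(2) to the sum of the exceptional divisor and a general effective $\QQ$-divisor $\equiv tg^*A$, and push the result to $X$. We get, for rational $t>0$,
\begin{equation}\label{leaf}
K_V+D+tN\ \text{is pseudo-effective}\quad\Longrightarrow\quad\deg\FFF\le t .
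\end{equation}

The divisor $N$ is nef and big. If $H$ is a general very ample divisor on $Z$, then $g_*f^*H$ is numerically a positive multiple of $A$, and $g^*g_*f^*H-f^*H$ is effective and exceptional. So we may replace $N$ by a numerically equivalent effective divisor supported on $D$. Since $X$ is canonical, $K_V+qN\equiv E$ with $E$ effective and supported on $D$.

For small $\varepsilon>0$ we have $E+D\ge\varepsilon N$, so $\deg\FFF<q$ by \eqref{leaf}. If $\mu_4\le0$, this fails for the largest HN term with positive slopes. Hence $\mu_4>0$.

Lemma \ref{surface} with $L=qN$ shows that $\deg\FFF\le q/2$ in rank one and $\deg\FFF\le5q/6$ in rank two. If $X$ is terminal, then $E\ge\varepsilon N$, so we can take $L=(q-\varepsilon)N$ and the inequalities become strict. This proves the bounds when $\mu_1>\mu_2$ and when $\mu_2>\mu_3$, respectively. If $\mu_1=\mu_2$, then $\mu_1<q/2$. If $\mu_2=\mu_3$, then $\mu_1+\mu_2<(q+\mu_1)/2\le3q/4$.
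\end{proof}

\section{Jets}

Let $\GGG$ be a vector bundle on $C$ with positive slopes $g_1,\dots,g_r$. At a very general point $x\in C$ choose a basis $u_1,\dots,u_r$ of $\GGG^\vee_x$ adapted to the HN filtration, with $u_i$ corresponding to the slope $-g_i$. The \emph{weight} of $u^\alpha$ is $\langle g,\alpha\rangle=\sum g_i\alpha_i$. Order the monomials by increasing degree, then by decreasing weight, then lexicographically. The \emph{leading exponent} of a non-zero power series is the exponent of its first monomial.

\begin{lemma}[{cf.\ \cite[Theorem 3.2]{BY}}]\label{jets}
Let $\VVV$ be a vector bundle of rank $N$ on $C$ with a finite filtration whose $j$-th quotient $\VVV_j$ is a subsheaf of $\operatorname{Sym}^j\GGG^\vee$. Let $\Gamma$ be the set of leading exponents of the non-zero elements of the fibers $(\VVV_j)_x$. Then $|\Gamma|=N$ and
\begin{equation}\label{exact}
\sum_{\alpha\in\Gamma}\langle g,\alpha\rangle\le-\deg\VVV .
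\end{equation}
Consequently, as $N\to\infty$,
\begin{equation}\label{asymp}
\frac{-\deg\VVV}N\ge(1+o(1))\,\frac r{r+1}\,(r!\,N\,g_1\cdots g_r)^{1/r}.
\end{equation}
\end{lemma}

\begin{proof}
The monomials of degree $j$ and weight at most $t$ span a subbundle of $\operatorname{Sym}^j\GGG^\vee$. The quotient of weight $t$ of this filtration is a direct sum of tensor products of symmetric powers of semistable bundles. So it is semistable of slope $-t$. The corresponding quotient of $\VVV_j$ is a subsheaf of it, and its rank is the number of $\alpha\in\Gamma$ of degree $j$ and weight $t$. Summing gives \eqref{exact}. For given $N$, the left side is smallest when $\Gamma$ fills a simplex $\langle g,\alpha\rangle\le t$. This gives \eqref{asymp}.
\end{proof}

\begin{proposition}\label{volume}
\begin{enumerate}
\item $A^4\mu_1\mu_2\mu_3\mu_4\le(5/4)^4$.
\item If $\nu_5>0$, then $A^4\nu_1\cdots\nu_5\le1$.
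\item If $\mu_3>\mu_4$, then there is a pencil without fixed components in some $|M|$, where $M\equiv mA$, such that $\mu_4\le2m$ and $mA^4\mu_1\mu_2\mu_3\le1$.
\end{enumerate}
\end{proposition}

Part (1) is contained in \cite[Theorem 3.2]{BY}.

\begin{proof}
(1) Filter $\VVV=R_l\otimes\OOO_C(-lA)$ by the order of vanishing of a section at the moving point of $C$. Apply \eqref{asymp} with $\GGG=T_X|_C$ and $N\sim A^4l^4/24$.

(2) Put $R_{\le l}:=\bigoplus_{j\le l}R_j$, a space of functions on $Y$. The map from the trivial bundle $R_{\le l}\otimes\OOO_{Y^\circ}$ to jets of functions is $\CC^*$-equivariant. It is injective for jets of large order because $Y$ is irreducible. So the order of vanishing defines a filtration of
\[
\VVV:=\bigoplus_{j\le l}R_j\otimes\OOO_C(-jA)
\]
as in Lemma \ref{jets}, with $\GGG=\EEE|_C$. Here $N\sim A^4l^5/120$ and $-\deg\VVV/N\sim5l/6$. Now apply \eqref{asymp} with $r=5$.

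(3) The HN term $\FFF$ of rank three has algebraic leaves. Since $X$ is rationally connected, their closures are the general members of a pencil $\langle s_0,s_1\rangle\subset H^0(X,M)$. The form $s_0\,ds_1-s_1\,ds_0$ defines a non-zero map $T_X/\FFF\to\OOO(2M)$, so $\mu_4\le2m$.

The curve $C$ avoids the base locus and the singular locus of $\FFF$. Multiplication by the equation of the member through the moving point gives an exact sequence of bundles
\[
0\to H^0((l-1)M)\otimes\OOO_C(-M)\to H^0(lM)\otimes\OOO_C\to\VVV(lM)\to0 .
\]
A general member is reduced and irreducible. So the order of vanishing along the leaf defines a filtration of $\VVV$ as in Lemma \ref{jets}, with $\GGG=\FFF|_C$. We have $N\sim M^4l^3/6$ and $\deg\VVV(lM)\sim mM^4l^4/24$. Hence $-\deg\VVV/N\sim3ml/4$, and \eqref{asymp} gives $m^4A^4\mu_1\mu_2\mu_3\le m^3$.
\end{proof}

Next we treat the case of equality in (2). The passage from equality of volumes to nefness on a blowup is modelled on Fujita's characterization of $\PP^n$ \cite{F}.

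\begin{proposition}\label{equality}
Assume that the $\nu_i$ are integers, $\nu_5=1$, and $A^4\nu_1\cdots\nu_5=1$. Then $X\simeq\PP(\nu_1,\dots,\nu_5)$.
\end{proposition}

\begin{proof}
Take a point $y\in Y^\circ$ over $x$ and lift the adapted basis to local parameters $u_1,\dots,u_5$ at $y$. Let $\Gamma_l$ be the set of leading exponents of the non-zero elements of $R_{\le l}$. Thus $\Gamma_l+\Gamma_{l'}\subset\Gamma_{l+l'}$. Put
\[
\Sigma_t:=\{\alpha\in\ZZ^5_{\ge0}\mid\langle\nu,\alpha\rangle\le t\},
\]
and let $\mathfrak a_t\subset\OOO_{Y,y}$ be the ideal generated by the monomials of weight greater than $t$. We show that $\Gamma_l=\Sigma_l$.

\emph{Step 1: $\Gamma_l\subset\Sigma_l$.}
By assumption $|\Gamma_l|\sim|\Sigma_l|$. Together with \eqref{exact} this gives
\[
\sum_{\alpha\in\Gamma_l\triangle\Sigma_l}\bigl|\langle\nu,\alpha\rangle-l\bigr|
=\sum_{\Gamma_l}(\langle\nu,\alpha\rangle-l)-\sum_{\Sigma_l}(\langle\nu,\alpha\rangle-l)=o(l^6).
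\]
Hence $|\Gamma_l\triangle\Sigma_l|=o(l^5)$. Suppose that $\alpha\in\Gamma_l\setminus\Sigma_l$. Then, as $n\to\infty$, a positive proportion of the set $n\alpha+\Gamma_{nl}\subset\Gamma_{2nl}$ lies outside $\Sigma_{2nl}$. This is a contradiction.

\emph{Step 2: $\Sigma_{(1-\varepsilon)l}\subset\Gamma_l$ for $\varepsilon>0$ and $l\gg0$.}
Since $y$ is very general, a function in $R_{\le l}$ of order $j$ at $y$ extends to a family $f_{y'}\in R_{\le l}$ of functions of order at least $j$ at nearby points $y'$. Differentiating in $y'$ shows that the span of the lowest degree forms of elements of $R_{\le l}$ is closed under partial derivatives. So $\alpha\notin\Gamma_l$ implies $\alpha+\beta\notin\Gamma_l$ for all $\beta\ge0$. If $\alpha\in\Sigma_{(1-\varepsilon)l}\setminus\Gamma_l$, then $\alpha+\Sigma_{\varepsilon l}\subset\Sigma_l\setminus\Gamma_l$. For large $l$ this contradicts Step 1.

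\emph{Step 3: vanishing.}
Let $\bar Y:=\Proj R[s]$ with $\deg s=1$, and let $H:=\{s=0\}$. Then $\bar Y$ is klt, $-K_{\bar Y}\equiv(q+1)H$, and $H^0(\bar Y,lH)=R_{\le l}$. Let $\sigma\colon\tilde Y\to\bar Y$ be the weighted blowup of $y$ with weights $\nu_i$, and let $E$ be its exceptional divisor. Its discrepancy is $q-1$.

By Step 2 and triangularity, $R_{\le l}\to\OOO_y/\mathfrak a_{(1-\varepsilon)l}$ is surjective. Let $t$ be the largest multiple of $\prod\nu_i$ not exceeding $(1-\varepsilon)l-\nu_1$. By Nakayama's lemma, the elements of $R_{\le l}\cap\mathfrak a_{t-1}$ generate $\mathfrak a_{t-1}$. So $|l\sigma^*H-tE|$ has no base points on $E$, and this divisor is nef. In the limit, $\sigma^*H-E$ is nef. Therefore, for every $l\ge0$, the divisor
\[
l\sigma^*H-(l+1)E-K_{\tilde Y}\equiv\sigma^*H+(l+q)(\sigma^*H-E)
\]
is nef and big. By Kawamata--Viehweg vanishing, $R_{\le l}\to\OOO_y/\mathfrak a_l$ is surjective. Thus $|\Gamma_l|\ge|\Sigma_l|$, and $\Gamma_l=\Sigma_l$.

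Choose $x_i\in R_{\le\nu_i}$ with leading monomial $u_i$. The monomials $x^\alpha$ with $\alpha\in\Sigma_l$ form a basis of $R_{\le l}$ for each $l$. Hence the graded ring $R\simeq\bigoplus R_{\le l}/R_{\le l-1}$ is a polynomial ring with generators of degrees $\nu_i$.
\end{proof}

\section{Case $\qQ(X)\ge13$}

We treat the canonical and terminal cases together. Put
\[
(a,k):=(\lfloor q/2\rfloor,\lceil q/6\rceil).
\]
If $X$ is terminal, we may instead take
\begin{equation}\label{tpar}
(a,k):=(\lfloor(q-1)/2\rfloor,\lfloor q/6\rfloor+1).
\end{equation}
In either case put $b:=q-a-k$ and $c:=k-2$.

\begin{proposition}\label{bound}
If $k\ge3$, then $A^4\le1/(abc)$, and equality implies $X\simeq\PP(1^2,c,b,a)$.
\end{proposition}

\begin{proof}
We have $q\ge12$, $a\ge q/2-1$, $k\le q/6+1$, and $a\ge b\ge c+1$. By Proposition \ref{slopes}, $\mu_3+\mu_4>2$. By \eqref{atiyah}, the HN polygon of $\EEE$ lies below that of $T_X\oplus\OOO$. Thus
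\begin{equation}\label{polygon}
\nu_1+\dots+\nu_i\le\mu_1+\dots+\mu_i\qquad(i\le4).
\end{equation}

\emph{Subcase $\nu_5\ge1$.}
If $\nu_1>\nu_2$, then $\nu_1$ is an integer, so $\nu_1\le a$. Otherwise $\nu_1\le5q/12\le a$. If $\nu_2>\nu_3$, then $\nu_1+\nu_2$ is an integer, so it is at most $q-k$. Otherwise
\[
\nu_1+\nu_2\le(q-2+\nu_1)/2\le3q/4-1\le q-k .
\]
Hence $\nu\prec(a,b,c,1,1)$. The assertion follows from Propositions \ref{volume}(2) and \ref{equality}.

\emph{Subcase $\nu_5<1$.}
Let $\mathscr Q$ be the last HN quotient of $\EEE$, of rank $r$ and degree $e<r$. By \eqref{polygon}, $r=5,4,3$ would give $e=q$, $e\ge q/2$, $e>2$, respectively. So $r\le2$.

If $r=1$, then $e=0$. The map $\OOO\to\mathscr Q$ is non-zero because $\mu_4>0$, so it splits \eqref{atiyah} over $C$. Then $\OOO_C(A)$ has a holomorphic connection, which is absurd.

Thus $r=2$ and $0<\mu_4\le e\le1$. Since $\mu_3+\mu_4>2$, we get $\mu_3>\mu_4$, and so $\mu_4=1$. As in the first subcase, $\mu_1\le a$. Also $\mu_1+\mu_2$ is an integer or is at most $3q/4-1/2$, so $\mu_1+\mu_2\le q-k$. Hence $(\mu_1,\mu_2,\mu_3)\prec(a,b,c+1)$. Proposition \ref{volume}(3) gives $A^4\le1/(ab(c+1))<1/(abc)$.
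\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to decide when $\PP(1^2,c,b,a)$ is canonical. We use the Reid--Tai criterion \cite[4.11]{R}. Write $q=6j+i$ with $0\le i\le5$. For $i=5$ there is a point of type $\frac1{2j+2}(1,1,j-1,j)$, which is not canonical. Let $i\le4$.

In the chart $\frac1a(1,1,c,b)$, either all four weights or the last three add up to $a$. So this chart is canonical. The same argument applies to the chart $\frac1b(1,1,c,a-b)$ unless $i=2$. For $i=2$ it is $\frac1{2j}(1,1,j-1,j+1)$. The last two weights contribute $1$ to the age of each non-trivial element, except possibly the involution, for which the first two do.

The remaining chart is $\frac1c(1,1,b',a')$, where $b',a'$ and $h:=2+b'+a'$ are as follows:
\[
\begin{array}{c|ccccc}
i&0&1&2&3&4\\\hline
(b',a')&(4,6)&(2,3)&(2,4)&(3,4)&(3,5)\\
h&12&7&8&9&10
\end{array}
\]
The ages are the values of $\phi(t)=2t+\{b't\}+\{a't\}$ at $t=1/c,\dots,(c-1)/c$. We have $\phi(t)=ht$ for $t<1/a'$. The function increases between its discontinuities, and direct substitution shows that $\phi\ge1$ at each discontinuity in $(0,1)$. So the chart is canonical if and only if $c\le h$. This gives the list.
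\end{proof}

\begin{proof}[Proof of Corollary \ref{terminal}]
For $i=1$, the last three weights in each of the first two charts add up to the order of the group, and $\phi>1$ at all discontinuities. So the variety is terminal exactly when $c<7$. This proves (1).

For (2), first let $q\ge12$ and put $F(q):=q^4/(abc)$, using \eqref{tpar}. In the range $6j\le q\le6j+5$ the number $c$ is constant, and passing from $q$ to $q+1$ multiplies $ab$ by at most $1+1/(2j)\le1+4/q$. So $F$ increases in each such range. The values
\[
\begin{array}{c|cccccccc}
q&17&23&29&35&40&41&42&43\\\hline
abc&48&176&420&816&1330&1400&1680&1764\\
\lfloor F(q)\rfloor&1740&1590&1684&1839&1924&2018&1852&1938
\end{array}
\]
and Proposition \ref{bound} give the assertion.

Now let $q\le11$. Either $\mu_3+\mu_4$ is an integer greater than $q/6$, or it exceeds $q/4$. In both cases it is at least $2q/11$. Further, $\mu_4$ is a positive integer or equals $\mu_3$, so $\mu_4\ge q/11$. Thus $\mu/q\prec(\frac12,\frac7{22},\frac1{11},\frac1{11})$, and $K_X^4<1857$ by Proposition \ref{volume}(1).
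\end{proof}

\section{Case $K_X^4>2110$}

\begin{proof}[Proof of Theorem \ref{pencil}, (1) and (2)]
Put $\lambda_i:=\mu_i/q$. If $\lambda_4\ge1/12$, then $\lambda\prec(\frac12,\frac13,\frac1{12},\frac1{12})$ and $K_X^4\le864\,(5/4)^4<2110$. Hence $\lambda_4<1/12<\lambda_3$. Take the pencil of Proposition \ref{volume}(3) and put $p:=q/m$. Then $\lambda_4\le2/p$ and
\[
K_X^4\le\frac p{\lambda_1\lambda_2\lambda_3}\le\frac{6p}{1/6-\lambda_4}.
\]
For $p\le24$ the right side is less than $1728$. So $p>24$, and (1) follows. The function $36p^2/(p-12)$ is increasing for $p\ge24$ and equals $3528$ at $p=84$. Together with Theorem \ref{main}, this proves (2).
\end{proof}

The rest of the section proves (3). Assume that the base locus is quasi-smooth and that
\[
\gamma:=2/p<1/42 .
\]

\begin{case}{\bf Construction.}
Let $U=\{s_0=s_1=0\}$ be the three-dimensional cone over the base locus. The section ring of $M$ is Cohen--Macaulay, so $U$ is normal. By adjunction, some pluricanonical sheaf $\omega_U^{[n]}$ has a homogeneous generator $\Omega^n$, where $\Omega$ has degree $p-2>0$. Since the singularity of $U$ is isolated, it is klt.

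Divide all degrees by $p$, so that $\deg\Omega=1-\gamma$. Let $v$ be a $\ZZ$-valued divisorial valuation of $\CC(U)$, not necessarily normalized or centered on $U$. Let $-\tau(v)$ be its log discrepancy with respect to $\Omega$. Thus $\tau(v)=-e(1+\operatorname{ord}_E\Omega)$ if $v=e\operatorname{ord}_E$. Put
\[
\theta(v):=\sup\frac{-v(f)}{\deg f},
\]
where $f$ runs over the non-zero homogeneous functions of positive degree on $U$.
\end{case}

\begin{lemma}\label{test}
If $\tau(v)\ge0$, then $\theta(v)\ge\tau(v)+1$.
\end{lemma}

\begin{proof}
Since $U$ is klt, the center of $v$ on $\Proj\OOO(U)[s]$ lies in the divisor $\{s=0\}$, which is the base locus. By quasi-smoothness, near a point of this center $X$ is \'etale locally a quotient $\frac1r(1,1,e_1,e_2)$ with coordinates $s_0,s_1,u_1,u_2$. Likewise $\Proj\OOO(U)[s]$ is the quotient $\frac1r(1,e_1,e_2)$ with coordinates $s,u_1,u_2$. Up to a unit,
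\[
\Omega=s^{2-p}\,\frac{ds}s\wedge du_1\wedge du_2 .
\]
Extend $v$ to this chart. Then $\theta(v)=p\,v(s)$ and
\[
-\tau(v)\ge(2-p)\,v(s)+v(u_1)+v(u_2).
\]
The vector $(v(s),v(s),v(u_1),v(u_2))$ is non-zero, non-negative, and lies in $\ZZ^4+\ZZ\cdot\frac1r(1,1,e_1,e_2)$. Since $X$ is canonical, the sum of its entries is at least $1$.
\end{proof}

\begin{case}{\bf Reduction.}
The lemma remains true on the index one cover of $U$, because restriction of valuations preserves $\tau$ and $\theta$. This cover is Gorenstein and canonical. The $\CC^*$-action lifts to it after reparametrization, and then to a $\QQ$-factorial crepant terminalization $\tilde U$.

Every orbit in $\tilde U$ has a limit as the parameter tends to $0$. By Sumihiro's theorem, $\tilde U$ has a finite cover by invariant affine open sets. One of them, say $U'$, contains the limits of a dense set of points. So $\OOO(U')$ is non-negatively graded. Enlarging the ring can only increase $\theta$, so Lemma \ref{test} holds on $U'$. The form $\Omega$ generates $\omega_{U'}$, and the singularities of $U'$ are isolated $\QQ$-factorial cDV points \cite{R}.

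We derive a contradiction for each type of $U'$. Below, $\beta$ denotes the degrees of homogeneous coordinates. All test valuations are negatives of weighted degree functions, with integer weights $m$.
\end{case}

\begin{case}{\bf Smooth case.}
Suppose that the fixed locus of $U'$ has positive dimension or is a smooth point. Then, over the fraction field of its degree zero part, $\OOO(U')$ is a polynomial ring in $d\le3$ variables of degrees $\beta_1\ge\dots\ge\beta_d$, with $\sum\beta_i=1-\gamma$. Writing $|m|=\sum m_i$, Lemma \ref{test} gives
\begin{equation}\label{mono}
\max_i m_i/\beta_i\ge|m|+1\qquad\text{for }0\ne m\in\ZZ^d_{\ge0}.
\end{equation}
Thus $\beta_1\le1/2$ and $\beta_2\le1/3$. So $d=3$ and $\beta_1\beta_2\beta_3\ge\frac16(\frac16-\gamma)>\gamma$.

We now use the argument of Averkov \cite{A}. The symmetric convex body
\[
\{m\in\mathbb R^3 : \bigl|m_i-|m|\beta_i\bigr|<\beta_i,\ i=1,2,3\}
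\]
has volume $8\beta_1\beta_2\beta_3/\gamma>8$. By Minkowski's theorem it contains a non-zero integer point $m$. Necessarily $|m|\ne0$, so we may assume $|m|\ge1$. Then $0<m_i<(|m|+1)\beta_i$, contrary to \eqref{mono}.

Hence $U'$ is a quasi-homogeneous hypersurface with an isolated cDV singularity.
\end{case}

\begin{case}{\bf Type cA.}
The equation is $xy=g(z,w)$. By $\QQ$-factoriality $g$ is irreducible, so we may take $g=z^k+w^l$ with $2\le k<l$ coprime. Here $\Omega=\frac{dx}x\wedge dz\wedge dw$. With $\rho:=k/(k+l)$ we have $\beta_w=(1-\gamma)\rho$ and $\beta_z=(1-\gamma)(1-\rho)$. Choose $(m_z,m_w)$ from the table:
\[
\begin{array}{c|ccc}
k=2&l=3&l=5&l\ge7\\
&(3,2)&(5,2)&(1,0)\\\hline
k\ge3&\rho\le\frac{13}{41}&\frac{13}{41}<\rho\le\frac25&\rho>\frac25\\
&(1,0)&(2,1)&(1,1)
\end{array}
\]
Put $n:=m_z+m_w+1$. Using $1-\gamma>41/42$, substitution gives
\[
n\beta_z>m_z+1/k,\qquad n\beta_w>m_w+1/l .
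\]
(For the entry $(2,1)$ note that $l\ge5$. For the entry $(1,1)$ either $l\ge6$, or $(k,l)$ is $(3,4)$ or $(4,5)$.)

Put $m_x:=\lceil n\beta_x\rceil-1$ and consider the weighted degree in the variables $x,z,w$. The degree of $y$ is
\[
\max(km_z,lm_w)-m_x<n(\beta_x+\beta_y)-1-m_x\le n\beta_y .
\]
So $\theta<n=\tau+1$, a contradiction.
\end{case}

\begin{case}{\bf Types cD and cE.}
The equation is $x^2+f(y,z,w)=0$ with $f$ of multiplicity $3$. Let $p_x=1/2,p_y,p_z,p_w$ be the weights for which it has degree $1$, and put $\sigma:=p_y+p_z+p_w-1/2$. Since the singularity is isolated, for each variable $u$ the polynomial $f$ contains a monomial $u^k$ or $u^ku'$, with $u'$ another variable. We call $k$ an \emph{exponent} of $u$. Then $k\ge2$ and $p_u\le1/k$.

Let $m=(m_x,m_y,m_z,m_w)\in\ZZ^4_{\ge0}$ satisfy $\deg_mf=2m_x>0$. The top degree part of the equation is then reduced. Any of its components defines a valuation with $-v(u)\le m_u$ for each coordinate $u$. By the residue formula, $\tau=m_y+m_z+m_w-m_x$. If $\tau\ge0$, Lemma \ref{test} gives
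\begin{equation}\label{hyp}
\sigma\max_u m_u/p_u\ge(1-\gamma)(\tau+1).
\end{equation}
In particular, if $N$ is a common denominator of the $p_u$, then taking $m_u=Np_u$ yields $N\sigma>41$. We contradict this in both types.

\emph{Type cD.} Let $y$ have the largest weight. If $p_y=1/3$, then the cubic part of $f$ involves at least two variables of weight $1/3$, and a linear change removes $y^3$. So in all cases we may assume that $y^3\notin f$ and $y^2z\in f$. Then $p_z\le1/3$ and $\sigma=p_z/2+p_w$. For $m=(1,1,0,0)$, inequality \eqref{hyp} gives $p_z+p_w>1/2-1/84$.

If $p_w>1/3$, then $w^2z\in f$, so $p_w=p_y$ and $\sigma=1/2$. This violates \eqref{hyp} for $m=(1,1,0,1)$. Hence $1/7<p_z,p_w\le1/3$, and $z,w$ have exponents $k,l\le6$. The exponent matrix of the two corresponding monomials and $y^2z$ has determinant between $1$ and $2kl+1$. Taking $N$ to be twice this determinant, we get
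\[
N\sigma\le(2kl+1)(1/k+2/l)<38 .
\]

\emph{Type cE.} Write $f=y^3+yh(z,w)+g(z,w)$ with $p_z\ge p_w$. The cDV condition means that $h$ has multiplicity at most $3$ or $g$ has multiplicity at most $5$. So $p_z\ge1/5$, and $f$ contains one of $z^4$, $yz^3$, $z^5$, $z^4w$, $z^3w$. For $m=(3,2,0,0)$, inequality \eqref{hyp} gives $\sigma>41/252$.

In the case of $z^3w$ we may assume $p_z>1/4$, since otherwise the weights are as for $z^4$. Then \eqref{hyp} applies to $m=(3,2,2,0)$ and gives $p_w>1/7$. Let $k$ be an exponent of $w$. We obtain:
\[
\begin{array}{c|ccccc}
&z^4&yz^3&z^5&z^4w&z^3w\\\hline
\sigma&\frac1{12}+p_w&\frac1{18}+p_w&\frac1{30}+p_w&\frac1{12}+\frac34p_w&\frac16+\frac23p_w\\
k\le&12&9&7&9&6\\
N\le&12k&18k&30k&24k&18k\\
N\sigma\le&24&27&37&36&30
\end{array}
\]
In every case $N\sigma\le41$. This contradiction completes the proof of Theorem \ref{pencil}.\qed
\end{case}

\begin{thebibliography}{BKN}

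\bibitem[A]{A} G. Averkov. On the size of lattice simplices with a single interior lattice point. \emph{SIAM J. Discrete Math.} 26 (2012), 515--526.

\bibitem[BKN]{BKN} G. Balletti, A. Kasprzyk, and B. Nill. On the maximum dual volume of a canonical Fano polytope. arXiv:1611.02455.

\bibitem[BY]{BY} P. Bie and Z. Yu. Sharp anticanonical volume bounds for Gorenstein Fano fourfolds of Picard number one. arXiv:2610.09419.

\bibitem[B]{B} C. Birkar. Anticanonical volume of Fano 4-folds. arXiv:2205.05288.

\bibitem[CP]{CP} F. Campana and M. P\u aun. Foliations with positive slopes and birational stability of orbifold cotangent bundles. \emph{Publ. Math. IH\'ES} 129 (2019), 1--49.

\bibitem[F]{F} K. Fujita. Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds. \emph{Amer. J. Math.} 140 (2018), 391--414.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn. \emph{The geometry of moduli spaces of sheaves}. 2nd ed., Cambridge Univ. Press, 2010.

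\bibitem[K]{K} A. Kasprzyk. Classifying terminal weighted projective space. arXiv:1304.3029.

\bibitem[LL]{LL} H. Liu and J. Liu. Kawamata--Miyaoka type inequality for $\QQ$-Fano varieties with canonical singularities. \emph{J. Reine Angew. Math.} 819 (2025).

\bibitem[LZ]{LZ} K. Lyu and K. Zhang. Quantized volume comparison for Fano manifolds, II. arXiv:2608.17397.

\bibitem[P1]{P1} Yu. Prokhorov. $\QQ$-Fano threefolds of large Fano index, I. \emph{Doc. Math.} 15 (2010), 843--872.

\bibitem[P2]{P2} Yu. Prokhorov. $\QQ$-Fano threefolds of large Fano index, II. arXiv preprint, October 2010.

\bibitem[RC]{RC} Z. Ran and H. Clemens. A new method in Fano geometry. \emph{Internat. Math. Res. Notices} 2000, no. 10, 527--549.

\bibitem[R]{R} M. Reid. Young person's guide to canonical singularities. \emph{Proc. Sympos. Pure Math.} 46 (1987), 345--414.

\end{thebibliography}
\end{document}
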